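# Schur-Finiteness and the Failure of the Nerves of Steel Conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barthel, Hyslop and Ramzi disproved the Nerves of Steel conjecture by freely adjoining a point to the universal rational dualizable object. We determine exactly which objects can play this role. In any rigid 2-ring, adjoining a point to an object that is not Schur-finite places continuum many homological primes over one Balmer prime. Consequently, the nerves of steel condition holds for all commutative algebras in a rigid 2-ring if and only if the 2-ring is locally Schur-finite. We also find the size of every fibre of the comparison map in the original counterexample.

## 1. Introduction

### 1.1. Context and main results

The Balmer spectrum of a rigid tt-category classifies its thick $\otimes$-ideals, while the homological spectrum controls $\otimes$-nilpotence. They are related by a surjection
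$$\phi\colon \operatorname{Spc}^h(\mathscr C)\twoheadrightarrow \operatorname{Spc}(\mathscr C)$$
constructed in [Bal20b]. The *nerves of steel condition* asks that $\phi$ be bijective.

Barthel, Hyslop and Ramzi [BHR26, Theorem A] showed that it fails for the free rational rigid 2-ring $\mathbb A^{1,+}$ on a pointed object. Coulembier [Cou26] later gave a second counterexample. Both proofs rest on the semisimplicity of Deligne's category $\operatorname{Rep}(GL_t)$ in characteristic zero, and both exhibit two points in one fibre. In the other direction, Hyslop [Hys26] proved that the condition holds for rational Schur-finite rigid 2-rings. Integral Schur-finiteness is the subject of the recent preprint [ISF26]. This raises a question:

*Which objects give rise to counterexamples, and how large is the failure?*

Let $X$ be an object of a rigid 2-ring $\mathscr C$. We write
$$\mathscr C[X^+]:=\operatorname{Perf}_{\mathscr C}(\operatorname{Sym}X^\vee)$$
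for the rigid 2-ring obtained by freely adjoining a map $f\colon \mathbb 1\to X$. For the universal object $X\in\mathbb A^1$, this is $\mathbb A^{1,+}$. Setting $f=0$ defines the *zero section* $s\colon\mathscr C[X^+]\to\mathscr C$.

We call $X$ *Schur-finite at a prime* if the Schur functor of some nonzero projective representation of a symmetric group kills $X$ there (Definition 3.1). Otherwise $X$ is *Schur-infinite* there. Our main result is a dichotomy, with no hypothesis on $\mathscr C$ or $X$.

**Theorem A.** *Let $\mathfrak m\in\operatorname{Spc}^h(\mathscr C)$, and let $\mathfrak m_0\in\operatorname{Spc}^h(\mathscr C[X^+])$ be its image under the zero section. Let $F$ be the set of homological primes of $\mathscr C[X^+]$ that lie over $\mathfrak m$ and have the same Balmer prime as $\mathfrak m_0$.*

*(a) If $X$ is Schur-finite at $\phi(\mathfrak m)$, then $F=\{\mathfrak m_0\}$.*

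*(b) Otherwise, $F$ has at least $2^{\aleph_0}$ elements.*

Part (b) is the new phenomenon. It gives a converse to Hyslop's theorem, valid without rationality.

**Theorem B.** *For a rigid 2-ring $\mathscr C$, the following are equivalent.*

*(a) Every object of $\mathscr C$ is Schur-finite at every prime.*

*(b) The nerves of steel condition holds for $\operatorname{Perf}_{\mathscr C}(A)$, for every $A\in\operatorname{CAlg}(\operatorname{Ind}\mathscr C)$.*

*(c) The nerves of steel condition holds for $\mathscr C[X^+]$, for every $X\in\mathscr C$.*

For instance, Schur-finiteness of all rational geometric motives over a field is *equivalent* to the nerves of steel condition for all commutative algebras in rational motives over that field.

In the universal case we can treat every fibre. For a commutative ring spectrum $R$, let $\mathbb A^{1,+}_R$ be the free rigid 2-ring over $\operatorname{Perf}(R)$ on a pointed object $\mathbb 1\to X$.

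**Theorem C.** *Let $\mathscr Q\in\operatorname{Spc}(\mathbb A^{1,+}_R)$. If $X$ is Schur-finite at $\mathscr Q$, then $\phi^{-1}(\mathscr Q)$ is a point. Otherwise it has at least $2^{\aleph_0}$ elements, and exactly $2^{\aleph_0}$ if $\pi_*R$ is countable. Primes of the second kind exist over every prime of $\operatorname{Perf}(R)$.*

In particular, the local counterexample $\mathbb A^{1,+}_\eta$ of [BHR26] fails as badly as a countable category can. Its Balmer spectrum is a point, and its homological spectrum has cardinality $2^{\aleph_0}$ (Corollary 7.2).

### 1.2. Methodology

The proof of Theorem A(b) uses neither the cobordism hypothesis nor Deligne's semisimplicity theorem. It has three steps.

*Orders.* Ideals of the unit in a homological residue field admit squares and annihilators. These operations can encode a real number $\alpha\in[0,1]$, as doubling and negation do in Łukasiewicz logic. Every $\alpha$ occurs after a base change.

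*Embeddings.* After a base change, any object embeds in a given Schur-infinite object $X$. Hence $X$ carries linear families of points, of any order $\alpha$ and any dimension.

*Intersections.* A perfect module built in $\ell$ steps cannot have the origin of an $\ell$-dimensional family as an isolated point of its support. This is a relative form, for polynomial algebras, of the level inequality of [ABIM10, Theorem 5.1]. It prevents objects from separating the zero section from the points of order $\alpha$.

For Theorem C we also use the involution of $\mathbb A^{1,+}$ from [BHR26, §3.2].

### 1.3. Structure of the document

Section 2 sets up the calculus of ideals. Section 3 proves Theorem A(a). Sections 4–6 carry out the three steps, and Section 7 assembles them. Appendix A contains the growth estimates for Schur-finite objects.

We claim no novelty for the principle that Schur-finiteness implies the nerves of steel condition; see [Hys26, ISF26]. We prove the local form that we need, and have not compared our definition with that of [ISF26].

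### 1.4. Conventions and notation

We follow [BHR26]. A rigid 2-ring is a small, idempotent complete, stably symmetric monoidal $\infty$-category in which all objects are dualizable. For a commutative algebra $A$ in $\operatorname{Ind}\mathscr C$, the compact $A$-modules form the rigid 2-ring $\operatorname{Perf}_{\mathscr C}(A)$. By [BHR26, Lemma 6.6], maps $\mathscr C[X^+]\to\mathscr K$ under $\mathscr C$ correspond to maps $\mathbb 1\to X$ in $\mathscr K$.

The polynomial algebra $\mathbb 1[x_1,\dots,x_\ell]$ is the monoid algebra of $\mathbb N^\ell$. We suppress base change functors and Yoneda embeddings when no confusion can arise.

## 2. Preliminaries on Homological Primes

### 2.1. Ideals of the unit

Let $\mathscr K$ be a rigid 2-ring, and let $\operatorname{mod}(\mathscr K)$ be the abelian category of finitely presented modules over its homotopy category. We use the following standard facts [BKS19, Bal20a, Bal20b].

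- The tensor product is right exact, objects of $\mathscr K$ are flat, and every module is the image of a morphism of $\mathscr K$. The same holds modulo any Serre $\otimes$-ideal.
- Homological functors on $\mathscr K$ extend uniquely to exact functors on $\operatorname{mod}(\mathscr K)$. Maps of rigid 2-rings induce exact symmetric monoidal functors.
- A homological prime is a maximal proper Serre $\otimes$-ideal $\mathfrak m$. Preimages of homological primes are homological primes.

We put $\kappa(\mathfrak m)=\operatorname{mod}(\mathscr K)/\mathfrak m$ and say that a statement holds *at* $\mathfrak m$ if it holds in $\kappa(\mathfrak m)$. Thus $\phi(\mathfrak m)$ consists of the objects that vanish at $\mathfrak m$.

Work modulo a Serre $\otimes$-ideal $\mathscr S$. An *ideal* is a subobject $I\subseteq\mathbb 1$, and $IM$ denotes the image of $I\otimes M\to M$. The *content* $c(u)$ of a morphism $u\colon U\to T$ of $\mathscr K$ is the image of its mate $U\otimes T^\vee\to\mathbb 1$. It vanishes exactly when $u$ does, and
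$$c(u\otimes u')=c(u)c(u'),\qquad c(u+u')\subseteq c(u)+c(u'),\qquad c(u^\vee)=c(u).$$
Every ideal is the content of a map to $\mathbb 1$, and hence also of a map from $\mathbb 1$. Write $I^\perp$ for the largest ideal $J$ with $IJ=0$.

**Lemma 2.1.** *For a fibre sequence $Y\xrightarrow{g}\mathbb 1\xrightarrow{f}X$ we have*
$$c(f)^\perp=\ker f=c(g),\qquad c(g)^\perp=c(f).$$
*Hence $I^\perp$ exists, $I^{\perp\perp}=I$, and $\perp$ commutes with base change and with Serre quotients. Moreover, $f$ is monic if and only if $c(f)=\mathbb 1$.*

*Proof.* We have $Jc(f)=0$ if and only if $J\otimes X^\vee\to\mathbb 1$ vanishes, that is, $J\subseteq\ker f=\operatorname{im}g$. For the second equality, apply this to the dual fibre sequence. ∎

The next lemma is a variant of the maximality arguments in [Bal20b, §3].

**Lemma 2.2.**

*(a) Let $z\in\mathscr K$ and suppose that $I^nz\ne0$ modulo $\mathscr S$ for all $n$. Then $I=\mathbb 1$ and $z\neq0$ at some homological prime containing $\mathscr S$.*

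*(b) At a homological prime, every ideal is nilpotent or equal to $\mathbb 1$. An object $z$ is nonzero there if and only if $\mathbb 1\to z\otimes z^\vee$ is monic.*

*(c) If $\mathfrak m\ne\mathfrak n$, then some ideal is $0$ at $\mathfrak m$ and $\mathbb 1$ at $\mathfrak n$.*

*Proof.* Consider the modules $M$ such that $I^n(M\otimes z)=0$ modulo $\mathscr S$ for some $n$. They form a proper Serre $\otimes$-ideal. It contains $\mathscr S$ and $\mathbb 1/I$. It also contains the kernel of $\mathbb 1\to z\otimes z^\vee$, since this map splits after tensoring with $z$. Any homological prime containing this Serre $\otimes$-ideal proves (a).

For (b), take $\mathscr S$ maximal in this argument, first with $z=\mathbb 1$ and then with $I=\mathbb 1$.

For (c), choose $u$ vanishing at $\mathfrak n$ but not at $\mathfrak m$. Then $c(u)^\perp$ equals $\mathbb 1$ at $\mathfrak n$ and is nilpotent at $\mathfrak m$. Take a high power of it. ∎

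### 2.2. Extensions

An *extension* of a pair $(\mathscr K,\mathfrak m)$ is a pair $(\mathscr K',\mathfrak m')$ together with a map $\mathscr K\to\mathscr K'$ carrying $\mathfrak m$ into $\mathfrak m'$. By maximality, $\mathfrak m$ is then the preimage of $\mathfrak m'$. So $\kappa(\mathfrak m)\to\kappa(\mathfrak m')$ is exact and faithful.

**Construction 2.3.** Extending $\mathscr K\to\kappa(\mathfrak m)$ by filtered colimits gives a homological functor
$$H=H_{\mathfrak m}\colon\operatorname{Ind}\mathscr K\to\operatorname{Ind}\kappa(\mathfrak m).$$
The objects that it kills form a localizing $\otimes$-ideal. If a morphism $u$ of $\mathscr K$ is zero, respectively epic, at $\mathfrak m$, then so is $H(u\otimes G)$ for every $G\in\operatorname{Ind}\mathscr K$.

Let $A$ be a commutative algebra and $G$ an $A$-module. We apply $H$ to modules through their underlying objects. Define $\mathscr S(G)\subseteq\operatorname{mod}(\operatorname{Perf}_{\mathscr K}(A))$ as the joint kernel of the exact extensions of the functors
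$$M\longmapsto H(M\otimes_AN\otimes_AG),\qquad N\in\operatorname{Perf}_{\mathscr K}(A).$$
This is a Serre $\otimes$-ideal containing the image of $\mathfrak m$. Every homological prime containing it therefore defines an extension of $(\mathscr K,\mathfrak m)$.

## 3. Schur-Finite Objects

By Lemmas 2.1 and 2.2(b), each integer is nilpotent or invertible at $\mathfrak m$. If a prime number $p$ is nilpotent, put $\Lambda=\mathbb Z_{(p)}$; otherwise put $\Lambda=\mathbb Q$. Then $\kappa(\mathfrak m)$ is $\Lambda$-linear, and $\Lambda$ depends only on $\phi(\mathfrak m)$.

**Definition 3.1.** For a finitely generated projective right $\Lambda[\Sigma_n]$-module $\Pi$, put
$$S_\Pi X=\Pi\otimes_{\Lambda[\Sigma_n]}X^{\otimes n}\in\kappa(\mathfrak m).$$
We call $X$ *Schur-finite at* $\mathfrak m$ if $S_\Pi X=0$ for some $n$ and some $\Pi\ne0$. The least such $n$ is denoted $\nu(X)$.

The vanishing of $S_\Pi X$ depends only on $\phi(\mathfrak m)$. Indeed, present $\Pi$ by an idempotent matrix $e$, and choose an integer $d\in\Lambda^\times$ such that $de$ is integral. Then $S_\Pi X=0$ if and only if the cofibre of $d-de$, acting on a sum of copies of $X^{\otimes n}$, lies in $\phi(\mathfrak m)$. Schur-finiteness is also preserved and reflected by extensions.

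For rational $\mathscr K$, quasi-compactness of the spectrum shows that an object is Schur-finite at all primes exactly when it is Schur-finite in the sense of [Del02, Hys26].

The following is proved in Appendix A.

**Proposition 3.2.**

*(a) If $X$ is Schur-infinite at $\mathfrak m$, then $\sum_{\sigma\in\Sigma_n}\sigma$ is nonzero on $X^{\otimes n}$ at $\mathfrak m$, for every $n$.*

*(b) The objects that are Schur-finite at $\mathfrak m$ form a thick subcategory. It contains $\mathbb 1$ and is closed under tensor products and duals.*

**Lemma 3.3.** *Suppose that $\phi(\mathfrak m)=\phi(\mathfrak n)$, and that $f\colon\mathbb 1\to X$ is zero at $\mathfrak m$ and monic at $\mathfrak n$. Then $X$ is Schur-infinite at this prime.*

*Proof.* Consider a short exact sequence of flat objects in a residue field. Let $M$ be its middle term, and suppose that its outer terms are $N$ and an invertible object $L$, in either order. Then $M^{\otimes n}$ has an equivariant filtration with associated graded $(N\oplus L)^{\otimes n}$. The latter has the summand $\operatorname{Ind}_{\Sigma_{n-1}}^{\Sigma_n}(N^{\otimes n-1}\otimes L)$. So $S_\Pi M=0$ implies $S_{\operatorname{Res}\Pi}N=0$, and $\nu(N)<\nu(M)$ whenever $M$ is Schur-finite.

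Let $Z$ be the cofibre of $f$. We have exact sequences
$$0\to\mathbb 1\to X\to Z\to0\ \text{ at }\mathfrak n,\qquad 0\to X\to Z\to\Sigma\mathbb 1\to0\ \text{ at }\mathfrak m.$$
If $X$ were Schur-finite, these would give $\nu(X)<\nu(Z)<\nu(X)$. ∎

**Corollary 3.4.** *If every object of $\mathscr K$ is Schur-finite at a prime $\mathscr P$, then $\phi^{-1}(\mathscr P)$ is a point.*

*Proof.* Combine Lemma 3.3 with Lemma 2.2(c). ∎

*Proof of Theorem A(a).* Put $A=\operatorname{Sym}X^\vee$ and let $G=s_*\mathbb 1$ be the augmentation module. Let $\mathfrak n\in F$. We first show that $H_{\mathfrak n}(G)\ne0$.

By the bar resolution, $G$ lies in the localizing subcategory generated by the modules $A\otimes(X^\vee)^{\otimes n}$. By Proposition 3.2(b), it is thus a filtered colimit of perfect modules $N_i$ that are Schur-finite at $\phi(\mathfrak m_0)$. If $H_{\mathfrak n}(G)=0$, then the augmentation $A\to G$ factors through a map $A\to N_i$ that vanishes at $\mathfrak n$. This map becomes split monic under $s$, so it is monic at $\mathfrak m_0$. This contradicts Lemma 3.3.

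Now suppose that $\mathfrak n\ne\mathfrak m_0$. Choose $w\colon W\to A$ that is zero at $\mathfrak m_0$ and epic at $\mathfrak n$. Then $H_{\mathfrak n}(w\otimes_AG)$ is epic. The projection formula gives
$$w\otimes_AG\simeq s_*s(w)\simeq(A\otimes s(w))\otimes_AG.$$
The map $A\otimes s(w)$ vanishes at $\mathfrak n$, because $\mathfrak n$ lies over $\mathfrak m$. So $H_{\mathfrak n}(w\otimes_AG)$ is also zero, and $H_{\mathfrak n}(G)=0$, a contradiction. ∎

## 4. Ideals of Prescribed Order

We now introduce the invariant that will distinguish homological primes. Consider words $\tau$ in two letters. The letters act on ideals, and on the interval $[0,1]$, by
$$I\mapsto I^2,\quad t\mapsto\min(2t,1)\qquad\text{and}\qquad I\mapsto I^\perp,\quad t\mapsto1-t.$$

**Definition 4.1.** An ideal $I$ has *order* $\alpha\in[0,1]$ at $\mathfrak m$ if $\tau(I)=0$ at $\mathfrak m$ for every word $\tau$ with $\tau(\alpha)=1$.

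Orders are preserved and reflected by extensions. An ideal has order $0$ if and only if it equals $\mathbb 1$.

**Lemma 4.2.** *An ideal has at most one order at a homological prime.*

*Proof.* The functions $\min(2t,1)$ and $\max(2t-1,0)$ are both given by words. Composing them, we obtain for each dyadic interval a word that is $0$ to the left of the interval and $1$ to its right. So for $\alpha<\beta$ there is a word with $\tau(\alpha)=0$ and $\tau(\beta)=1$. An ideal of both orders would satisfy $\tau(I)=0=\tau(I)^\perp$, which forces $\mathbb 1=0$. ∎

**Proposition 4.3.** *Every pair $(\mathscr K,\mathfrak m)$ has an extension containing ideals of all orders $\alpha\in[0,1]$.*

*Proof.* Let $B=\mathbb 1[x]$. In $\operatorname{mod}(\operatorname{Perf}_{\mathscr K}(B))$, write $(x^a)$ and $T_a$ for the image and kernel of $x^a$ on the unit. Thus $T_a^\perp=(x^a)$.

The cofibre $B/x^a$ is a pointed monoid algebra, so $x^a$ acts on it by zero. Hence $T_a\cdot(B/x^a)=B/x^a$. Since $T_a$ is a quotient of $\Sigma^{-1}B/x^a$, it follows that $T_a^2=T_a$. As the $T_a$ increase with $a$, we get
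$$T_aT_b=T_{\min(a,b)}.\tag{4.1}$$

Put $\mathscr K'=\prod_{n\ge1}\operatorname{Perf}_{\mathscr K}(B)$. A module $M\in\operatorname{mod}(\mathscr K')$ has components $M_n$. Let $\mathscr S$ consist of those $M$ for which there is an $e$ such that, for every $b$,
$$x^e\,(M_n\otimes B/x^b)\in\mathscr S(B)\quad\text{for all sufficiently large }n.$$
Since $B/x^b$ is flat, $\mathscr S$ is a Serre $\otimes$-ideal, and it contains the image of $\mathfrak m$. It is proper because $x^e$ is nonzero on $H(B/x^{e+1})$. It contains every module killed by a power of $x$. It also contains every ideal with components $(x^{q_n})$ where $q_n\to\infty$.

For $\alpha\ge0$, let $I_\alpha$ be the ideal with components
$$I_{\alpha,n}=\sum_{a=0}^n x^{\lceil\alpha a\rceil}T_a.$$
It vanishes for $\alpha\geq1$. We claim that, modulo $\mathscr S$ and for $\alpha\in[0,1]$,
$$I_\alpha^2=I_{\min(2\alpha,1)},\qquad I_\alpha^\perp=I_{1-\alpha}.\tag{4.2}$$
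Granting this, $\tau(I_\alpha)=I_{\tau(\alpha)}$ for all words $\tau$. So $I_\alpha$ has order $\alpha$ at any homological prime containing $\mathscr S$.

By (4.1), we have $I_{\alpha,n}^2=\sum_ax^{2\lceil\alpha a\rceil}T_a$. Hence $xI_{2\alpha}\subseteq I_\alpha^2\subseteq I_{2\alpha}$, which proves the first identity.

For the second, we may assume $\alpha<1$, since $\perp$ is an involution. Equation (4.1) gives $I_\alpha I_{1-\alpha}=0$, so $I_{1-\alpha}\subseteq I_\alpha^\perp$. For the reverse inclusion, put
$$J=I_{\alpha,n}^\perp,\qquad r_a=\lceil\alpha a\rceil,\qquad q_a=a-r_a=\lfloor(1-\alpha)a\rfloor.$$
For $a\le n$ we have $x^{r_a}J\subseteq T_a^\perp=(x^a)$, so $J\subseteq(x^{q_a})+T_{r_a}$. Both $r_a$ and $q_a$ are nondecreasing. The modular law and induction on $n$ therefore give
$$J\subseteq\bigcap_{a=0}^n\big((x^{q_a})+T_{r_a}\big)=(x^{q_n})+\sum_{a=1}^n\big((x^{q_{a-1}})\cap T_{r_a}\big).$$
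The $a$-th summand equals $x^{q_{a-1}}T_{q_{a-1}+r_a}$, which lies in $x^{q_{a-1}}T_a$. Moreover $q_{a-1}+2\ge\lceil(1-\alpha)a\rceil$. Thus
$$x^2J\subseteq I_{1-\alpha,n}+(x^{q_n}).$$
Since $q_n\to\infty$, this proves (4.2). ∎

## 5. Embeddings into Schur-Infinite Objects

The goal of this section is the following.

**Proposition 5.1.** *Let $X\in\mathscr K$ be Schur-infinite at $\mathfrak m$, and let $T\in\mathscr K$ be arbitrary. Then there are an extension $(\mathscr K',\mathfrak m')$ and a map $T\to X$ in $\mathscr K'$ that is monic at $\mathfrak m'$.*

We begin with sums of the unit.

**Lemma 5.2.** *Proposition 5.1 holds for $T=\mathbb 1^{\oplus j}$.*

*Proof.* We use induction on $j$, the case $j=0$ being trivial. After an extension, assume that $v\colon\mathbb 1^{\oplus j}\to X$ is monic at $\mathfrak m$. Let $q\colon X\to Q$ be its cofibre. Then $q^\vee$ is monic at $\mathfrak m$, and $Q^\vee$ is Schur-infinite by Proposition 3.2(b).

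Let $A=\operatorname{Sym}X^\vee$, with tautological point $f$. Restricted along the unit of $A$, the mate of $(qf)^{\otimes n}$ is the composite
$$(Q^\vee)^{\otimes n}\to(X^\vee)^{\otimes n}\to\big((X^\vee)^{\otimes n}\big)_{h\Sigma_n}\to A.$$
Follow it by the projection to weight $n$ and then by the transfer to $(X^\vee)^{\otimes n}$. The result is $(q^\vee)^{\otimes n}\circ\sum_\sigma\sigma$, which is nonzero at $\mathfrak m$ by Proposition 3.2(a).

So $c(qf)$ is not nilpotent modulo $\mathscr S(A)$. By Lemma 2.2(a), there is an extension at which $qf$ is monic. There $(v,f)\colon\mathbb 1^{\oplus j+1}\to X$ is monic. ∎

For a map $u$ out of $T$, with fibre $k\colon\operatorname{fib}(u)\to T$, put $\mathfrak a(u)=c(k)^\perp$. The ideal $c(k)$ is the image of $\ker(u)\otimes T^\vee\to\mathbb 1$. Hence $\mathfrak a(u)$ grows as $\ker(u)$ shrinks, and it equals $\mathbb 1$ exactly when $u$ is monic.

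**Lemma 5.3.** *Let $A=\operatorname{Sym}T$, and let $t_1,\dots,t_n\colon T\to\mathbb 1$ be the tautological maps in $\operatorname{Perf}_{\mathscr K}(A^{\otimes n})$. Then $\mathfrak a(t_1)\cdots\mathfrak a(t_n)\neq0$ modulo $\mathscr S(A^{\otimes n})$.*

*Proof.* Let $t\colon A\otimes T\to A$ be the tautological map and $k$ its fibre. Let $\tilde k\colon\operatorname{fib}(t)\otimes T^\vee\to A$ be the mate of $k$, and let $d\colon A\to M$ be the cofibre of $\tilde k$. Then $\mathfrak a(t)=c(d)$ by Lemma 2.1.

Write $\epsilon\colon A\to\mathbb 1$ and $\pi\colon A\to T$ for the projections to weights $0$ and $1$. In $\operatorname{Ind}\mathscr K$ we have $\pi t=\epsilon\otimes T$. Therefore $(\epsilon\otimes T)k=0$, and taking mates gives $\epsilon\tilde k=0$. So $\epsilon$ factors through $d$. It follows that $\mathbb 1\to A\to M$ is split monic in $\operatorname{Ind}\mathscr K$.

The product $\prod_i\mathfrak a(t_i)$ is the content of the external tensor power $d^{\otimes n}\colon A^{\otimes n}\to M^{\otimes n}$. Its restriction to $\mathbb 1$ is again split monic, so $H(d^{\otimes n})\ne0$. ∎

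*Proof of Proposition 5.1.* Let $u\colon T\to X$ be the universal map in $\mathscr K[(T^\vee\otimes X)^+]$. By Lemma 2.2(a), it suffices to show that $\mathfrak a(u)$ is not nilpotent modulo the Serre $\otimes$-ideal generated by $\mathfrak m$.

Fix $n$. By universality, it is enough to find a rigid 2-ring under $\mathscr K$ with a map $u'\colon T\to X$ and a Serre $\otimes$-ideal, containing the image of $\mathfrak m$, modulo which $\mathfrak a(u')^n\ne0$.

By Lemma 5.2, choose an extension with a monomorphism $v\colon\mathbb 1^{\oplus n}\to X$. Apply Lemma 5.3 to this extension, and set $u'=v\circ(t_1,\dots,t_n)$. Modulo $\mathscr S(A^{\otimes n})$, the map $v$ is still monic, so $\ker u'\subseteq\ker t_i$ for every $i$. Hence
$$\mathfrak a(u')^n\supseteq\mathfrak a(t_1)\cdots\mathfrak a(t_n)\ne0.\qquad∎$$

## 6. An Intersection Theorem

A perfect $A$-module has *level at most $\ell$* if it is a retract of a module with an $\ell$-step filtration whose graded pieces have the form $A\otimes M$ with $M\in\mathscr K$. Every perfect module has finite level.

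We use the ghost lemma in the following form. If $\ell$ composable natural transformations of homological functors each vanish on all modules $A\otimes M$, then their composite vanishes on all modules of level at most $\ell$. This follows by induction along the filtration.

**Proposition 6.1.** *Let $B=\mathbb 1[x_1,\dots,x_\ell]$. Let $\mathscr O\subseteq\operatorname{Perf}_{\mathscr K}(B)$ be the prime of objects whose restriction to the origin vanishes at $\mathfrak m$. Suppose that $z\notin\mathscr O$ has level at most $\ell$. Then there is a homological prime $\mathfrak n$ over $\mathfrak m$ such that*
$$\mathscr O\subseteq\phi(\mathfrak n),\qquad z\notin\phi(\mathfrak n),\qquad(x_1,\dots,x_\ell)=\mathbb 1\ \text{ at }\mathfrak n.$$

*Proof.* Tensor products are taken over $B$. Let $B\to L$ be the finite localization away from $\mathscr O$. Then $\mathscr S(L)$ contains $\mathscr O$. By Lemma 2.2(a), it suffices to show that $(x_1,\dots,x_\ell)^nz\ne0$ modulo $\mathscr S(L)$ for all $n\geq1$.

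Suppose that this fails for some $n$. Then each $x_j^n$ acts by zero on $H(z\otimes N\otimes L)$, for every perfect $N$. Put $N_0=B$ and define $N_j$ by the cofibre sequences
$$N_{j-1}\xrightarrow{x_j^n}N_{j-1}\to N_j\xrightarrow{\delta_j}\Sigma N_{j-1}.$$
Let $\delta\colon N_\ell\to\Sigma^\ell B$ be the composite of the shifted maps $\delta_j$, and consider the square
$$\begin{array}{ccc}
H(z\otimes N_\ell)&\longrightarrow&H(\Sigma^\ell z)\\
\downarrow&&\downarrow\\
H(z\otimes N_\ell\otimes L)&\longrightarrow&H(\Sigma^\ell z\otimes L).
\end{array}$$

The bottom map is epic, by our assumption and the long exact sequences.

The top map is zero. Indeed, on underlying objects, $x_j^n\colon N_{j-1}\to N_{j-1}$ is an inclusion of monomials and hence split. So $\delta_j$ is null in $\operatorname{Ind}\mathscr K$, and $H(-\otimes\delta_j)$ vanishes on induced modules. Now apply the ghost lemma.

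The left map is invertible. To see this, put $K=B/x_1\otimes\dots\otimes B/x_\ell$, so that $w\otimes K$ is the restriction of $w$ to the origin. Then $H(w\otimes K)=0$ for $w\in\mathscr O$. The fibre of $z\to z\otimes L$ lies in the localizing subcategory generated by $\mathscr O$, so
$$H(z\otimes K)\cong H(z\otimes K\otimes L).\tag{6.1}$$
Since $N_\ell$ is a finite extension of copies of $K$, the same holds with $N_\ell$ in place of $K$.

The square now shows that $H(z\otimes L)=0$. As $K$ is built from finitely many shifts of $B$, it follows that $H(z\otimes K\otimes L)=0$. By (6.1) we get $z\in\mathscr O$, a contradiction. ∎

## 7. The Fibres of the Comparison Map

### 7.1. Perturbing the universal point

The main results follow from the next theorem.

**Theorem 7.1.** *Let $\mathscr D=\mathscr C[X^+]$, with universal point $f$. Let $\mathfrak m\in\operatorname{Spc}^h(\mathscr D)$, and suppose that $X$ is Schur-infinite at $\mathfrak m$. Let $F$ be the set of homological primes of $\mathscr D$ having the same images as $\mathfrak m$ in $\operatorname{Spc}(\mathscr D)$ and in $\operatorname{Spc}^h(\mathscr C)$.*

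*(a) If $f$ vanishes at $\mathfrak m$, then for each $\alpha\in[0,1]$ there is a point of $F$ at which $c(f)$ has order $\alpha$. In particular, $|F|\ge2^{\aleph_0}$.*

*(b) In all cases, $f$ is monic at some point of $F$.*

*Proof.* In (b) we may assume that $c(f)$ is nilpotent at $\mathfrak m$, and we set $\alpha=0$. We then treat both parts together.

Put $\mathscr Q=\phi(\mathfrak m)$. For $z\in\mathscr D\smallsetminus\mathscr Q$, let $Z(z)$ be the set of $\mathfrak n\in\operatorname{Spc}^h(\mathscr D)$ such that:

1. $\mathfrak n$ has the same image as $\mathfrak m$ in $\operatorname{Spc}^h(\mathscr C)$;
2. $\mathscr Q\subseteq\phi(\mathfrak n)$;
3. $z\notin\phi(\mathfrak n)$;
4. $c(f)$ has order $\alpha$ at $\mathfrak n$.

We need a point lying in every $Z(z)$. Each of the four conditions says that $\mathfrak n$ contains certain modules; for (3) this is Lemma 2.2(b). So $Z(z)$ consists of all homological primes containing $\mathscr S_z:=\bigcap_{\mathfrak n\in Z(z)}\mathfrak n$. Also $Z(z\otimes z')=Z(z)\cap Z(z')$.

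If every $Z(z)$ is nonempty, then the $\mathscr S_z$ form a directed family of proper Serre $\otimes$-ideals. Any homological prime containing their union is then the required point. It remains to show that $Z(z)\neq\emptyset$.

Choose $\ell\ge1$ such that $z$ has level at most $\ell$ over $\operatorname{Sym}X^\vee$. By Propositions 4.3 and 5.1, there is an extension $(\mathscr K,\mathfrak m')$ of $(\mathscr D,\mathfrak m)$ with maps
$$e\colon\mathbb 1\to T,\qquad u\colon T^{\oplus\ell}\to X,$$
such that $c(e)$ has order $\alpha$ and $u$ is monic at $\mathfrak m'$. Let $f_0$ be the image of $f$ in $\mathscr K$. Over $B=\mathbb 1[x_1,\dots,x_\ell]$, put
$$f'=u\circ(x_1e,\dots,x_\ell e)\colon\mathbb 1\to X.$$
Let $\Psi\colon\mathscr D\to\operatorname{Perf}_{\mathscr K}(B)$ be the map under $\mathscr C$ that classifies $f_0+f'$.

The restriction of $\Psi$ to the origin classifies $f_0$, so it is the given map $\mathscr D\to\mathscr K$. Thus $\Psi(\mathscr Q)\subseteq\mathscr O$ and $\Psi(z)\notin\mathscr O$. Since $\Psi$ is a map under $\mathscr C$, the object $\Psi(z)$ has level at most $\ell$. Proposition 6.1 provides a homological prime $\mathfrak n'$ over $\mathfrak m'$, and its preimage $\mathfrak n$ under $\Psi$ satisfies (1)–(3).

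At $\mathfrak n'$, the map $(x_1,\dots,x_\ell)\colon\mathbb 1\to\mathbb 1^{\oplus\ell}$ is monic by Lemma 2.1. So is its tensor product with $T$, and so is $u$. Hence $\ker f'=\ker e$, and $c(f')=c(e)$ has order $\alpha$.

In case (a), $f_0$ vanishes at $\mathfrak n'$, so $c(\Psi f)=c(f')$. In case (b), we have
$$\mathbb 1=c(f')\subseteq c(\Psi f)+c(f_0)$$
with $c(f_0)$ nilpotent, so $c(\Psi f)=\mathbb 1$ by Lemma 2.2(b). In both cases (4) holds.

The cardinality bound in (a) follows from Lemma 4.2. ∎

*Proof of Theorem A(b).* Apply Theorem 7.1(a) to $\mathfrak m_0$. ∎

*Proof of Theorem B.* Assume (a). The image of $\mathscr C$ generates $\operatorname{Perf}_{\mathscr C}(A)$ as a thick subcategory. By Proposition 3.2(b), all perfect $A$-modules are Schur-finite at all primes, so Corollary 3.4 gives (b). Clearly (b) implies (c). Finally, (c) implies (a) by Theorem A(b) and the surjectivity of $\phi$. ∎

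### 7.2. The universal example

Let $\mathbb A^1_R$ be the free rigid 2-ring over $\operatorname{Perf}(R)$ on an object $X$, so that $\mathbb A^{1,+}_R=\mathbb A^1_R[X^+]$. Let $g\colon Y\to\mathbb 1$ be the fibre of $f$. As in [BHR26, §3.2], the universal property gives an endomorphism $\iota$ of $\mathbb A^{1,+}_R$ with $\iota(f)\simeq g^\vee$. Then $\iota^2(f)\simeq f$, so $\iota$ is an involution.

*Proof of Theorem C.* The object $X$ generates $\mathbb A^{1,+}_R$ as a rigid 2-ring over $\operatorname{Perf}(R)$. If $X$ is Schur-finite at $\mathscr Q$, then so is every object, and Corollary 3.4 applies.

Suppose that $X$ is Schur-infinite at $\mathscr Q$. Then so is $\iota(X)=Y^\vee$, so $X$ is Schur-infinite at $\iota^{-1}\mathscr Q$. Theorem 7.1(b) gives a homological prime over $\iota^{-1}\mathscr Q$ at which $f$ is monic, that is, at which $g=0$. Its preimage under $\iota$ lies over $\mathscr Q$, and $f$ vanishes there. Theorem 7.1(a) now gives $|\phi^{-1}(\mathscr Q)|\ge2^{\aleph_0}$.

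Suppose that $\pi_*R$ is countable. The cobordism description in [BHR26, §3.1] shows that $\mathbb A^1_R$ has countably many objects and morphisms up to equivalence. Since $\operatorname{Sym}X^\vee$ is a countable colimit of compact objects, the same holds for $\mathbb A^{1,+}_R$. So there are at most $2^{\aleph_0}$ Serre $\otimes$-ideals.

Finally, let $\mathfrak m\in\operatorname{Spc}^h(\operatorname{Perf}(R))$. Over $\prod_{N\geq1}\operatorname{Perf}(R)$, the modules whose components eventually lie in $\mathfrak m$ form a proper Serre $\otimes$-ideal. Choose a homological prime containing it. There, $V=(R^{\oplus N})_N$ has every $\mathbb 1^{\oplus n}$ as a summand. So $V^{\otimes n}$ has the regular representation of $\Sigma_n$ as a summand, and $V$ is Schur-infinite. Pull this prime back along the map classifying $0\colon\mathbb 1\to V$. ∎

We conclude with the category $\mathbb A^{1,+}_\eta=\mathbb A^1_\eta[X^+]$ of [BHR26]. It is obtained from $\mathbb A^{1,+}_{\mathbb Q}$ by inverting all nonzero homogeneous endomorphisms of the unit.

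**Corollary 7.2.** *The Balmer spectrum of $\mathbb A^{1,+}_\eta$ is a point, and its homological spectrum has cardinality $2^{\aleph_0}$.*

*Proof.* The dimension of each $S_\lambda X$ is a nonzero polynomial in $t=\dim X$, and hence invertible. So $X$ is Schur-infinite at every prime $\mathscr Q$. The involution $\iota$ passes to $\mathbb A^{1,+}_\eta$. The proof of Theorem C therefore shows that $\phi^{-1}(\mathscr Q)$ has cardinality $2^{\aleph_0}$ and contains a point at which $f=0$.

It remains to show that $\mathscr Q=0$. Let $\mathscr K$ be the idempotent completion of $\mathbb A^{1,+}_\eta/\mathscr Q$. The point just found shows that $g^\vee$ is not $\otimes$-nilpotent in $\mathscr K$. By [BHR26, Proposition 7.4], the free commutative algebra $E$ on a non-nilpotent pointed object of a rational rigid 2-ring is nonzero. Apply this to $g^\vee$. Over $E$, the map $g^\vee$ splits, so $f=0$.

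Thus $\mathbb A^{1,+}_\eta\to\operatorname{Perf}_{\mathscr K}(E)$ factors through the zero section $\mathbb A^{1,+}_\eta\to\mathbb A^1_\eta$. By [BHR26, Theorem D], the zero section is conservative and $\mathbb A^1_\eta$ is a semisimple tt-field. The composite is therefore conservative. It kills $\mathscr Q$, so $\mathscr Q=0$. ∎

## Appendix A. The Growth of Schur-Finite Objects

We prove Proposition 3.2. The counting argument is Latyshev's proof [Lat72] of Regev's theorem [Reg72], and the treatment of cofibres follows [Hys26, §3].

Fix $\mathfrak m$. Let $R_n(X)$ be the image of $\Lambda[\Sigma_n]$ in $\operatorname{End}_{\kappa(\mathfrak m)}(X^{\otimes n})$. Let $r_n(X)$ be its minimal number of generators as a $\Lambda$-module. Since $\Lambda$ is a principal ideal domain, this number does not increase on passing to subquotients.

**Lemma A.1.** *The following are equivalent.*

*(a) $X$ is Schur-finite at $\mathfrak m$.*

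*(b) For some $m$, an element of $\Lambda[\Sigma_m]$ with a unit coefficient kills $X^{\otimes m}$.*

*(c) There is a constant $C$ with $r_n(X)\le C^n$ for all $n$.*

*Proof.* (a)⇒(b). Present $\Pi$ by a nonzero idempotent matrix. By Nakayama's lemma, some entry has a unit coefficient. If $S_\Pi X=0$, then all entries act by zero.

(b)⇒(c). Normalize the relation so that the identity has coefficient $1$. It may be applied to any $m$ of the $n$ tensor factors. If $\pi\in\Sigma_n$ has a decreasing subsequence of length $m$, the relation rewrites $\pi$ in terms of lexicographically smaller permutations. So $R_n(X)$ is spanned by the permutations with no such subsequence. Each of these is a union of fewer than $m$ increasing subsequences, so there are at most $m^{2n}$ of them.

(c)⇒(a). If $\Lambda=\mathbb Q$, set $p=2$. Consider the partition
$$\lambda=\big((p-1)r,\ (p-1)(r-1),\ \dots,\ p-1\big)$$
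of $n=(p-1)r(r+1)/2$. A box of arm length $a$ has hook length $a+\lfloor a/(p-1)\rfloor+1$. This is prime to $p$ and less than $pr$.

Let $d$ be the degree of the corresponding irreducible representation. The hook formula gives $d\ge n!/(pr)^n$ and $n!/d\in\Lambda^\times$. So $\lambda$ determines a direct factor $M_d(\Lambda)$ of $\Lambda[\Sigma_n]$; see [Ser77, §16.4]. Every nonzero quotient ring of this factor needs $d^2$ generators over $\Lambda$. Since $n/r\to\infty$, we have $d^2>C^n$ for large $r$. The factor must then act by zero on $X^{\otimes n}$, and we take it for $\Pi$. ∎

*Proof of Proposition 3.2.* Part (a) follows from Lemma A.1(b).

For (b), criterion (c) of the lemma holds for all shifts of $\mathbb 1$, and it passes to retracts and duals. The module $R_n(X\otimes Y)$ is a subquotient of $R_n(X)\otimes_\Lambda R_n(Y)$, so
$$r_n(X\otimes Y)\le r_n(X)\,r_n(Y).$$
Writing endomorphisms of $(X\oplus Y)^{\otimes n}$ as $2^n\times2^n$ matrices gives
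$$r_n(X\oplus Y)\le4^n\max_j r_j(X)\,r_{n-j}(Y).$$
This proves closure under tensor products, shifts and sums.

Finally, let $X\to Y\to Z$ be a cofibre sequence. Then $Y^{\otimes n}$ has a finite $\Sigma_n$-equivariant filtration in $\mathscr K$ with associated graded $(X\oplus Z)^{\otimes n}$. The functor $\Pi\otimes_{\Lambda[\Sigma_n]}-$ is exact on $\Sigma_n$-objects of $\kappa(\mathfrak m)$. Hence $S_\Pi(X\oplus Z)=0$ implies $S_\Pi Y=0$. ∎
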